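\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\rm TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nseq}{n_{\rm seq}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\PH}{\mathsf{PH}}

\title{Interactive Locally Private Minimax Rates Are PSPACE-Hard,\\ Even for Convex Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Without privacy, metric entropy determines the minimax rate of density estimation over a bounded convex class. We ask whether a comparable formula exists under local differential privacy with interactive channels. We show that every randomized decision-tree problem embeds in a centrally symmetric convex class of densities with values in $[1/2,3/2]$. The private sample complexity of the class equals the query complexity of the problem, up to a known scale and logarithmic factors. We deduce that the private sample complexity is $\PSPACE$-hard to approximate within a factor $H^{1-\eta}$ for every $\eta>0$, where $H$ is the metric entropy. The exponent is optimal, since a simple variational quantity is always accurate to a factor $O(H)$. It is equally hard to decide whether interaction helps, and polynomially many rounds can be needed before it does. The lower bounds hold against fully interactive protocols.
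\end{abstract}

\section{Introduction}

In the local model of differential privacy, individuals randomize their own records before a statistician sees them. Duchi, Jordan and Wainwright~\cite{DJW} placed this model within statistical decision theory. They developed private forms of the methods of Le Cam, Fano and Assouad, and found sharp rates for means, generalized linear models and smooth densities. They proved their Fano inequality for non-interactive channels and conjectured that it extends to interactive ones. Behind this question lies a broader aim: to read the private minimax rate off the geometry of the model. Without privacy, that aim has been achieved for density estimation. Building on \cite{LeCam,Birge,YB}, Shrotriya and Neykov~\cite{SN} showed that local metric entropy determines the rate for every convex class of densities bounded above and below.

Parts of a private theory now exist. Moduli of continuity govern real-valued functionals~\cite{RS,DRuan}, and factorization norms govern non-interactive linear queries~\cite{ENU}. Assouad-type bounds hold under interaction~\cite{DR,ACST23}. On the other hand, interaction improves polynomially on the non-interactive rate for block-sparse means~\cite{ACST22}. For arbitrary models with interaction, the main tools are the statistical dimension~\cite{Feldman} and the decision-estimation coefficient~\cite{FKQR,CFH,CR}. The upper and lower bounds given by the latter differ by the log-cardinality or the entropy of the model. In a nonparametric problem the entropy is a power of the sample size, so this gap changes the rate. Chen et al.~\cite{CFH} describe the gap as one of the main open questions of that approach, and they close it up to polynomial factors for convex models.

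In this paper we show that, under local privacy, the gap is intrinsic. This is so in the setting where the classical theory is at its best: estimation in $L^2$ over a symmetric convex class of densities that are close to uniform.

\subsection{Our contributions}

Our central result is a universality theorem (Theorem~\ref{thm:univ}). It turns any decision-tree problem into a convex class of densities. Private estimation over the class costs, in a fixed unit and up to logarithms, the smaller of the query complexity and the entropy of the class. The number of rounds of interaction is preserved up to a constant factor. There are three consequences.
\begin{enumerate}
\item Approximating the private sample complexity within a factor $H^{1-\eta}$ is $\PSPACE$-hard, and so is deciding whether interaction helps (Theorem~\ref{thm:hard}). Unless the polynomial hierarchy equals $\PSPACE$, no formula that can be evaluated in that hierarchy improves polynomially on the known factor $H$ (Corollary~\ref{cor:formula}).
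\item Unconditionally, any characterization of private rates over convex classes, up to logarithms, is also a characterization of the randomized query complexity of every partial Boolean function (Corollary~\ref{cor:query}).
\item There are convex classes for which $H^\eta$ rounds are essentially no better than one, while a constant multiple of that number saves a factor $H^{1-2\eta}$ in sample size (Corollary~\ref{cor:rounds}).
\end{enumerate}

The closest earlier work is that of Joseph, Mao and Roth~\cite{JMR}, who embed two-party communication problems in local privacy. Their distributions have two atoms in a very large domain, and the task is to compute a relation of the atoms. Brukhim et al.~\cite{BPDS} show that no dimension of finite character describes bandit learnability, and that query-efficient bandit algorithms can be hard to run. $\PSPACE$-hardness is also known for partially observed control~\cite{PT} and for exact decision-tree depth~\cite{LM}. Our setting presents two further obstacles. The statistician may use any private channel, and so can measure all parts of an encoded problem at once. Nature may choose any signed mixture of instances, and so can try to cancel the information that the statistician is meant to follow.

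\paragraph{Notation:} We write $|\cdot|$ for the Euclidean norm and $[n]=\{1,\dots,n\}$. The letter $C$ denotes a universal constant that may change from line to line. The privacy level satisfies $\alpha\in(0,1]$ throughout, so that $e^\alpha-1\le\sqrt3\,\alpha$.

\section{Background and problem formulation}

\subsection{Convex classes of densities}

Let $\F$ be a closed convex class of densities on $[0,1]$, all constant on the bins of one finite grid. Its \emph{metric entropy} $H(\F,\eps)$ is the logarithm of the least number of $L^2$-balls of radius $\eps$, centered in $\F$, that cover $\F$.

Our hard classes have the following form. Let $d\ge24$, and let $\chi=(\chi_1,\dots,\chi_d)$ consist of four-wise independent uniform signs on a grid of $O(d^2)$ bins~\cite{ABI}. For a symmetric convex set $K\subset\R^d$ contained in the ball of radius $2$, put
\begin{equation}\label{eq:class}
\F_K=\{f_\theta=1+\rho\ip{\theta}{\chi}:\theta\in K\},\qquad \rho=1/d .
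\end{equation}
These densities take values in $[1/2,3/2]$, and $\|f_\theta-f_{\theta'}\|_2=\rho|\theta-\theta'|$. By four-wise independence, the total variation and Hellinger distances on $\F_K$ are within universal constants of the $L^2$ distance. We call $\F_K$ \emph{succinct} if $K=\operatorname{conv}\{\pm\theta_c\}$ and we are given a Boolean circuit that computes $c\mapsto\theta_c$.

\subsection{Local differential privacy with interaction}

Each of $n$ users holds an independent draw $X_i$ from $f\in\F$. A protocol has a public random seed and finitely many steps. At step $t$, a user $i_t$ determined by the past sends a message $Z_t\sim Q_t(\cdot\mid X_{i_t},Z_{<t})$. We take the message alphabets to be finite. The protocol is \emph{$\alpha$-private} if changing one $X_i$ changes the probability of any transcript by a factor of at most $e^\alpha$.

Users may speak many times, so this is the fully interactive model of \cite{JMNR}. A protocol is \emph{sequential} if each user speaks at most once, as in \cite{DJW}. It has \emph{$r$ rounds} if its steps form $r$ consecutive batches such that, within a batch, the speakers are distinct and the speakers and channels are determined by earlier batches. The case $r=1$ is the non-interactive model.

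\begin{definition}
The sample complexity $n_r(\F,\eps,\alpha)$ is the least $n$ for which some $r$-round $\alpha$-private protocol and estimator satisfy $\|\widehat f-f\|_2\le\eps$ with probability at least $2/3$, for every $f\in\F$. We write $n_\infty$ when the protocol is unrestricted and $\nseq$ when it is sequential.
\end{definition}

We use two standard facts. First, fix the seed and a possible prefix $z_{\le t}$. Its probability given the data is proportional to a product $\prod_i\pi_{i,t}(x_i)$, where $\pi_{i,t}$ is the posterior density of $X_i$ under uniform data. Privacy gives
\begin{equation}\label{eq:product}
\pi_{i,t}(x)\le e^\alpha\pi_{i,t}(x')\quad\text{for all }x,x',\qquad\text{and}\qquad
\frac{M_f(z_{\le t})}{M_1(z_{\le t})}=\prod_{i=1}^n\int\pi_{i,t}f ,
\end{equation}
where $M_f$ is the law of the transcript under $f$. Second, if $\|g\|_\infty\le1$, then a random sign with conditional mean $\alpha g(X_i)/3$ is an $\alpha$-private message. We call it \emph{randomized response} for $g$.

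\subsection{A variational benchmark}

The private Fano bound of \cite{DJW} involves a supremum over the unit ball of $L^\infty$. In the same spirit, define
\[
D(\F,\eps)=\sup_{f_0,\Pi}\Big[\sup_{\|g\|_\infty\le1}\E_{f\sim\Pi}\Big(\int g\,(f-f_0)\Big)^2\Big]^{-1},
\]
where $f_0\in\F$ and $\Pi$ is a distribution on $\{f\in\F:\|f-f_0\|_2\ge\eps\}$. An empty supremum is zero.

\begin{proposition}\label{prop:sandwich}
For every class $\F$ as above,
\[
\alpha^2n_\infty(\F,\eps,\alpha)\ge\tfrac1{41}D(\F,3\eps)\qquad\text{and}\qquad
\alpha^2\nseq(\F,4\eps,\alpha)\le1800\,D(\F,\eps)H(\F,\eps).
\]
\end{proposition}

This is a version of the bounds in \cite{CFH,CR}, and we include it only as a point of comparison. Appendix~\ref{app:sandwich} contains a short proof.

\section{Hardness of the private minimax rate}

Our first theorem says that the factor $H$ in Proposition~\ref{prop:sandwich} is essentially the best possible.

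\begin{theorem}\label{thm:hard}
Fix $\eta\in(0,1)$ and a language $\mathcal Y\in\PSPACE$. There is a randomized polynomial-time algorithm that maps each string $y$ of sufficiently large length $m$ to a succinct class $\F$ and numbers $\eps,n^\circ$. With probability at least $0.99$, the following hold for all $\alpha\in(0,1]$, where $H=H(\F,\eps)$.
\begin{enumerate}
\item[(a)] If $y\in\mathcal Y$, then $\nseq(\F,\eps/m,\alpha)\le n^\circ/\alpha^2$.
\item[(b)] If $y\notin\mathcal Y$, then $n_\infty(\F,\eps,\alpha)\ge H^{1-\eta}\,n^\circ/\alpha^2$.
\item[(c)] In both cases, $H^{1-\eta}\,n^\circ/\alpha^2\le n_1(\F,\eps,\alpha)\le H\,n^\circ/\alpha^2$.
\end{enumerate}
Moreover, there is a number $h\ge m$, depending only on $m$, such that $n^\circ\le h^{C}$ and $h/2\le H(\F,\delta)\le45h\,\eps^2/\delta^2$ for all $\delta\le\eps$.
\end{theorem}

\paragraph{Remarks:} The entropy at scales comparable to $\eps$ is known in advance up to constants, so the hardness does not come from computing it. Since $n^\circ\le h^C$, the gap is a fixed power of the sample size; we have not tried to optimize this power. By part (c), interaction saves a factor $H^{1-\eta}$ in the first case and at most $H^\eta$ in the second. The slack $m$ in the accuracy lets the theorem transfer to total variation and Hellinger loss. It also transfers to estimating the mean of an arbitrary distribution on $\{\pm1\}^d$ whose mean lies in $\rho K$. Indeed, $\chi(X)$ has mean $\rho\theta$, and our protocols use only randomized response for its coordinates.

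\begin{corollary}\label{cor:formula}
Fix $\eta\in(0,1)$ and $A\ge1$. Suppose that $\Phi(\F,\eps)$ is computable in polynomial time with an oracle in the polynomial hierarchy $\PH$, and that for all succinct classes and all $\eps$,
\begin{equation}\label{eq:formula}
\frac{n_\infty(\F,A\eps,1)}{A\,(1+H(\F,\eps))^{1-\eta}}\le\Phi(\F,\eps)\le A\,\nseq(\F,\eps/A,1).
\end{equation}
Then $\PH=\PSPACE$.
\end{corollary}

Suprema, infima and approximate averages over strings of polynomial length can be evaluated in $\PH$~\cite{Stock}. The corollary therefore covers expressions that nest a bounded number of these operations. Up to rounding, $D$ is such an expression: by Carath\'eodory's theorem, $\Pi$ needs only $O(d^2)$ atoms, each a combination of $d+1$ vertices. Since $D$ satisfies \eqref{eq:formula} with $\eta=0$, the threshold at exponent one is sharp.

The corollary does not cover formulas that optimize over exponentially large objects, such as arbitrary packings or trees. Corollary~\ref{cor:query} below shows what any such formula would have to accomplish.

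\section{Query complexity inside convex models: a universality theorem}

A \emph{puzzle} is a pair $(\mu_0,\mu_1)$ of distributions on $\{\pm1\}^N$. We consider randomized decision trees that query coordinates of a string in $r$ adaptive batches, called rounds; $r=\infty$ means no restriction. The puzzle is \emph{$(q,r)$-solvable} if some $r$-round tree with at most $q$ queries outputs $b$ with probability at least $2/3$ on every string in the support of $\mu_b$, for $b=0,1$. The \emph{advantage} of a tree is the total variation distance between the laws of its output under $\mu_0$ and $\mu_1$.

\subsection{The universality theorem}

Fix an integer $h$ and a power of two $B$, and set
\[
U=Nh,\qquad k=\lceil100\log_2U\rceil,\qquad\gamma=U^{-6}.
\]
We assume that $U$ exceeds a universal constant, that $h\ge k^2$, and that $1024\le B\le h$. The puzzle is \emph{$(G,r)$-opaque} if every $r$-round tree with at most $G$ queries has advantage at most $k^{-2}$.

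\begin{theorem}\label{thm:univ}
For every puzzle there is a symmetric polytope $K\subset\R^d$, where $d\le U^C$ depends only on $(N,h,B)$, such that $\F=\F_K$ has the following properties. Here $\alpha\in(0,1]$ and $r$ are arbitrary, and $n_0=(\alpha\rho\gamma)^{-2}$.
\begin{enumerate}
\item[(a)] If the puzzle is $(q,r)$-solvable with $q\ge1$, then a sequential protocol with $2r+1$ rounds and $CB^3k^4q\,n_0$ users has $\sup_{f\in\F}\E\|\widehat f-f\|_2^2\le25\rho^2/B$.
\item[(b)] A non-interactive protocol with $CB^4h\,n_0$ users satisfies the same risk bound.
\item[(c)] If the puzzle is $(G,r)$-opaque, then $n_r(\F,\rho/3,\alpha)>n_0\min\{G,h\}/k^4$.
\item[(d)] For $\delta\le\rho/2$, we have $h/2\le H(\F,\delta)\le5h\rho^2/\delta^2$.
\end{enumerate}
Given circuits that sample $\mu_0$ and $\mu_1$ from fair bits, a succinct description of such a class can be produced, with probability at least $0.99$, in time polynomial in $U$ and the circuit sizes.
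\end{theorem}

By Markov's inequality, the protocols in (a) and (b) attain accuracy $9\rho/\sqrt B\le\rho/3$ with probability at least $2/3$. Thus for $B=1024$ the upper and lower bounds concern the same accuracy. We prove the theorem in Appendix~\ref{app:univ}.

\subsection{Some applications of the universality theorem}

Let $\mathsf R(\varphi)$ denote the bounded-error randomized query complexity of a partial Boolean function $\varphi$.

\begin{corollary}\label{cor:query}
For large $N$ there are $\eps_N$ and $S_N\le N^C$ with the following property. For every non-constant partial function $\varphi$ on $\{\pm1\}^N$ there is a class $\F$ of the form~\eqref{eq:class}, of dimension at most $N^C$, such that for all $\alpha\in(0,1]$,
\[
\frac{S_N}{\alpha^2}\cdot\frac{\mathsf R(\varphi)}{C\log^8N}\le n_\infty(\F,\eps_N,\alpha)\le\nseq(\F,\eps_N,\alpha)\le\frac{S_N}{\alpha^2}\cdot C\,\mathsf R(\varphi)\log^4N .
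\]
\end{corollary}

The other applications use puzzles built from games. A \emph{game} has $L$ moves in a fixed order. Each move is either one bit chosen by a prover, or a public uniformly random string of at most $\lambda$ bits drawn by a verifier, where $\lambda\ge1$. The prover wins if the concatenation $w$ of the moves satisfies an integer system $Aw=g$. We require that the entries of $Aw-g$ lie in $[-3,3]$ for every binary $w$. The \emph{value} of the game is the prover's optimal winning probability.

\begin{proposition}\label{prop:game}
For every game and every $h\ge2$ there is a puzzle of length $O(Lh^{12}(\lambda+\log h))$ with the following properties. It can be sampled from fair bits in time polynomial in $h$ and the size of the game.
\begin{enumerate}
\item[(i)] If the value is $1$, the puzzle is $(q,L+2)$-solvable with $q=O(L(\lambda+\log h))$.
\item[(ii)] Trees with at most $h$ queries and $L+1$ rounds have advantage at most $5/h^2$.
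\item[(iii)] If the game has $s\ge1$ verifier moves and value at most $2^{-sm}$, then all trees with at most $h$ queries have advantage at most $5/h^2+h2^{-m}$.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:hard} follows by applying this to an interactive proof for $\mathcal Y$. A game that the prover cannot lose gives the following.

\begin{corollary}\label{cor:rounds}
For every $\eta\in(0,1/2)$ there are succinct classes $\F$ and accuracies $\eps$, with $H=H(\F,\eps)$ arbitrarily large, such that the following holds for all $\alpha\in(0,1]$ and $r=\lceil H^\eta\rceil$. We have $n_r\ge n_1/\log^5H$, while a sequential protocol with $O(r)$ rounds attains accuracy $\eps$ with $n_r/H^{1-2\eta}$ users.
\end{corollary}

Appendix~\ref{app:apps} contains the proofs of these results.

\subsection{The construction}\label{sec:construction}

A vertex of $K$ has two parts. The \emph{payload} carries almost all of the norm and lies in one of $2^k$ blocks. It is cheap to estimate once its block is known, and prohibitively expensive to find by search. The \emph{guide} is too small to affect the loss. It encodes puzzle strings whose solutions spell out the location of the payload. Hiding information at an address that must first be computed is the idea of cheat sheets~\cite{ABK}, and the encoding below is a form of the index gadget from communication lifting~\cite{RM,GPW}.

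For a bit $x\in\{\pm1\}$, a sign $\xi\in\{\pm1\}$ and an address $p\in\{\pm1\}^k$, define
\[
\operatorname{Enc}(x;\xi,p)=\xi\cdot(1,\;p,\;x\,e_p)\in\R^{1+k+2^k},
\]
where $e_p$ is a standard basis vector. The first $k+1$ coordinates are the \emph{header} and the rest are the \emph{body}. The bit is recovered by reading the header and then one coordinate of the body. This decoding is unchanged if the vector is negated.

Let $R$ be the least power of four with $R\ge16Bh$. We think of $[R]\times[B]$ as $R$ rows of $B$ slots. Given a \emph{label} $\ell\in\{0,1\}^k$, draw a vertex as follows, with all choices independent.
\begin{enumerate}
\item Draw $x^s\sim\mu_{\ell_s}$ for $s\in[k]$, and concatenate these into $x\in\{\pm1\}^{kN}$.
\item In each row $v$ choose a uniform slot $\beta_v$, and put $w=R^{-1/2}\sum_ve_{(v,\beta_v)}\in\R^{RB}$.
\item The guide $\kappa$ has one block for each $(v,\beta,j)\in[R]\times[B]\times[kN]$. If $\beta=\beta_v$, the block is \emph{active} and equals $\gamma\operatorname{Enc}(x_j;\xi_{v,j},p_{v,j})$, with uniform $\xi_{v,j}$ and $p_{v,j}$. Otherwise it is zero.
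\item Set $\theta=(e_\ell\otimes w,\;\kappa)\in\R^d$.
\end{enumerate}
We also regard $\kappa$ as a vector of $\R^d$ with zero payload, and write $\nu_\ell$ for its law. Note that $2^k\le d\le U^C$, and that there are $RkN\le U^3$ active blocks. Hence $|\kappa|^2\le\gamma^2U^3(k+2)\le1/B$ and $|\theta|^2\le2$.

For each $c=(\ell,i)\in\{0,1\}^k\times[2^h]$, draw a vertex $\theta_c$ with label $\ell$, and let $K=\operatorname{conv}\{\pm\theta_c\}$. It is essential to keep only $2^h$ vertices per label. With all possible vertices, one could average the guides away and retain the payload. With few vertices, any two share few slots, so a random row displays the guide of a large component with little interference.

\section{Bounds for interactive channels: information and simulation}\label{sec:tools}

The lower bound in Theorem~\ref{thm:univ} rests on five lemmas, proved in Appendix~\ref{app:tools}. We state them for a linearized form of a protocol.

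\begin{definition}
A \emph{sensing process} is a finite sequence of finite-valued variables $Z_t$ with law $\P_0$, together with vectors $a_t=a_t(Z_{\le t})\in\R^d$ such that $\E_0[a_t\mid Z_{<t}]=0$ and $|a_t|\le4\rho$. Put $\Gamma_t=\E_0[a_ta_t^\top\mid Z_{<t}]$. The process has \emph{budget} $T$ if $\sum_t\tr\Gamma_t\le T$ always. It has \emph{$r$ rounds} if the steps form $r$ consecutive batches and each $\Gamma_t$ is determined by the batches before the one containing $t$.

A \emph{signal} is a sequence $\vartheta_t=\vartheta_t(Z_{<t})$ of vectors of norm at most $3$. Under $\P_\vartheta$, the conditional law of $Z_t$ has density $1+\ip{\vartheta_t}{a_t}\in[1/2,3/2]$ relative to its conditional law under $\P_0$. A fixed vector is regarded as a constant signal.
\end{definition}

\begin{lemma}\label{lem:compare}
For signals $\vartheta,\vartheta'$, let $W=\sum_t(\vartheta_t-\vartheta_t')^\top\Gamma_t(\vartheta_t-\vartheta_t')$.
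\begin{enumerate}
\item[(i)] If $W\le1$ always, then $\P_{\vartheta'}(E)\le e\,\P_\vartheta(E)^{1/2}$ for every event $E$.
\item[(ii)] For every $\delta>0$, $\tv{\P_\vartheta-\P_{\vartheta'}}\le\P_\vartheta(W>\delta)+2\sqrt\delta$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:linear}
Consider an $r$-round $\alpha$-private protocol with $n$ users and a fixed seed, and let $T\ge5kn\alpha^2\rho^2$. There is an $r$-round sensing process on its transcripts, with budget $T$, such that $\tv{M_{f_\theta}-\P_\theta}\le1/k+32\rho\sqrt T$ whenever $|\theta|\le2$.
\end{lemma}

The next lemma is a Fano-type information bound that is valid under interaction. A sub-Gaussian constant takes the place of the variance term in \cite{DJW}. The proof combines the posterior computation of stochastic localization~\cite{Eldan} with a change of measure as in \cite{ACST23}.

\begin{lemma}\label{lem:fano}
Let $\kappa$ be finitely supported, with $|\kappa|\le2$ and $\E e^{\ip{y}{\kappa}}\le e^{\sigma^2|y|^2/2}$ for all $y$. If $Z\sim\P_\kappa$ in a sensing process with budget $T$, then $I(\kappa;Z)\le12\sigma^2T$.
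\end{lemma}

A bound on information lets us replace a prior by a small sample from it. Write $\P_\nu=\int\P_\kappa\,d\nu(\kappa)$. A \emph{quadric set} is the set on which a polynomial of degree at most two is positive.

\begin{lemma}\label{lem:sample}
Let $\nu,\widehat\nu$ be finitely supported distributions on the ball of radius $2$ that differ by at most $\Delta$ on every quadric set. For a sensing process with budget $T$, let $I=I(\kappa;Z)$ under $\kappa\sim\nu$. Then for every $s>0$,
\[
\tv{\P_\nu-\P_{\widehat\nu}}\le\frac{I+1}{s}+e^s\Delta+96\rho T .
\]
\end{lemma}

The last lemma converts arbitrary measurements of the guide into queries. Its proof is a hybrid argument in the spirit of \cite{BBBV}. Let $\nu^x$ be the law of the guide given $x\in\{\pm1\}^{kN}$.

\begin{lemma}\label{lem:lift}
For every $r$-round sensing process with budget $T\le U^{13}$, there is an $r$-round randomized decision tree with at most $(k+1)\gamma^2T$ queries whose output on every $x$ is within $3U^{-1/2}$ of $\P_{\nu^x}$ in total variation.
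\end{lemma}

\section{Conclusions}

We have shown that interactive locally private estimation over convex classes is as rich as randomized query complexity. A variational bound determines its sample complexity to within the metric entropy, and improving that factor polynomially is $\PSPACE$-hard. A sharp general theory must therefore use a complexity measure that is itself this hard to evaluate, or assume more than convexity, symmetry and boundedness.

Our classes are artificial, and the results do not conflict with the sharp rates known for smoothness classes or sparse means. It would be valuable to identify broad conditions under which no query problem can be embedded. We also do not know whether the hardness persists when the distribution is unrestricted and all of the structure lies in the loss.

\begin{thebibliography}{99}\small
\bibitem{ABK} S. Aaronson, S. Ben-David and R. Kothari. Separations in query complexity using cheat sheets. \emph{STOC}, 2016.
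\bibitem{ACST22} J. Acharya, C. Canonne, Z. Sun and H. Tyagi. The role of interactivity in structured estimation. \emph{COLT}, 2022.
\bibitem{ACST23} J. Acharya, C. Canonne, Z. Sun and H. Tyagi. Unified lower bounds for interactive high-dimensional estimation under information constraints. \emph{NeurIPS}, 2023.
\bibitem{ABI} N. Alon, L. Babai and A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms}, 1986.
\bibitem{BR} M. Bellare and J. Rompel. Randomness-efficient oblivious sampling. \emph{FOCS}, 1994.
\bibitem{BCS} E. Ben-Sasson, A. Chiesa and N. Spooner. Interactive oracle proofs. \emph{TCC}, 2016.
\bibitem{BBBV} C. Bennett, E. Bernstein, G. Brassard and U. Vazirani. Strengths and weaknesses of quantum computing. \emph{SIAM J. Comput.}, 1997.
\bibitem{Birge} L. Birg\'e. Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. verw. Gebiete}, 1983.
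\bibitem{BPDS} N. Brukhim, A. Pacchiano, M. Dud\'ik and R. Schapire. On the hardness of bandit learning. \emph{COLT}, 2025.
\bibitem{CFH} F. Chen, D. Foster, Y. Han, J. Qian, A. Rakhlin and Y. Xu. Assouad, Fano, and Le Cam with interaction. \emph{NeurIPS}, 2024.
\bibitem{CR} F. Chen and A. Rakhlin. Decision making in changing environments: robustness, query-based learning, and differential privacy. arXiv:2501.14928, 2025.
\bibitem{Condon} A. Condon. Space-bounded probabilistic game automata. \emph{J. ACM}, 1991.
\bibitem{DJW} J. Duchi, M. Jordan and M. Wainwright. Minimax optimal procedures for locally private estimation. \emph{J. Amer. Statist. Assoc.}, 2018. arXiv:1604.02390.
\bibitem{DR} J. Duchi and R. Rogers. Lower bounds for locally private estimation via communication complexity. \emph{COLT}, 2019.
\bibitem{DRuan} J. Duchi and F. Ruan. The right complexity measure in locally private estimation: it is not the Fisher information. \emph{Ann. Statist.}, 2024.
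\bibitem{ENU} A. Edmonds, A. Nikolov and J. Ullman. The power of factorization mechanisms in local and central differential privacy. \emph{STOC}, 2020.
\bibitem{Eldan} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 2013.
\bibitem{Feldman} V. Feldman. A general characterization of the statistical query complexity. \emph{COLT}, 2017.
\bibitem{FKQR} D. Foster, S. Kakade, J. Qian and A. Rakhlin. The statistical complexity of interactive decision making. arXiv:2112.13487, 2021.
\bibitem{GPW} M. G\"o\"os, T. Pitassi and T. Watson. Query-to-communication lifting for BPP. \emph{FOCS}, 2017.
\bibitem{JMNR} M. Joseph, J. Mao, S. Neel and A. Roth. The role of interactivity in local differential privacy. \emph{FOCS}, 2019.
\bibitem{JMR} M. Joseph, J. Mao and A. Roth. Exponential separations in local differential privacy. \emph{SODA}, 2020.
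\bibitem{LeCam} L. Le Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.}, 1973.
\bibitem{LM} B. Loff and A. Milovanov. The hardness of decision tree complexity. \emph{STACS}, 2025.
\bibitem{LFKN} C. Lund, L. Fortnow, H. Karloff and N. Nisan. Algebraic methods for interactive proof systems. \emph{J. ACM}, 1992.
\bibitem{PT} C. Papadimitriou and J. Tsitsiklis. The complexity of Markov decision processes. \emph{Math. Oper. Res.}, 1987.
\bibitem{RM} R. Raz and P. McKenzie. Separation of the monotone NC hierarchy. \emph{Combinatorica}, 1999.
\bibitem{RS} A. Rohde and L. Steinberger. Geometrizing rates of convergence under local differential privacy constraints. \emph{Ann. Statist.}, 2020.
\bibitem{Shamir} A. Shamir. IP = PSPACE. \emph{J. ACM}, 1992.
\bibitem{SN} S. Shrotriya and M. Neykov. Revisiting Le Cam's equation: exact minimax rates over convex density classes. arXiv:2210.11436, 2022.
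\bibitem{Stock} L. Stockmeyer. The complexity of approximate counting. \emph{STOC}, 1983.
\bibitem{YB} Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.}, 1999.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:sandwich}}\label{app:sandwich}

\paragraph{Lower bound:} Fix $f_0$ and $\Pi$ as in the definition of $D(\F,3\eps)$. An $\eps$-accurate protocol has $\tv{M_{f_0}-M_f}\ge1/3$ for every $f$ in the support of $\Pi$, so $D_{\rm kl}(M_{f_0}\|M_f)\ge2/9$. Write $\pi_i$ for the final posteriors in \eqref{eq:product}. The likelihood ratio of $M_f$ to $M_{f_0}$ is $\prod_i(1+u_i)$, where
\[
u_i=\int g_i(f-f_0),\qquad g_i=\frac{\pi_i}{\int\pi_if_0}-1,\qquad\|g_i\|_\infty\le\sqrt3\,\alpha .
\]
The factor $1+u_i\ge1/e$ is the likelihood ratio obtained when only $X_i$ is drawn from $f$, so $\E_{f_0}u_i=0$. Since $-\log(1+u)\le-u+u^2/(1+u)$, the divergence is at most $e\sum_i\E_{f_0}u_i^2$. The $g_i$ do not depend on $f$, so averaging over $\Pi$ gives
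\[
\tfrac29\le9n\alpha^2\sup_{\|g\|_\infty\le1}\E_\Pi\Big(\int g(f-f_0)\Big)^2 .
\]

\paragraph{Upper bound:} Write $D=D(\F,\eps)$ and $H=H(\F,\eps)$, and fix a prior on $\F$. Let $V$ be the Voronoi cell of $f$ in a minimal $\eps$-net. At each step, let $f_0$ be the posterior mean of $f$, and let $f_V$ be its posterior mean given $V$. By convexity both lie in $\F$, and $\|f-f_V\|_2\le2\eps$.

If $\|f_V-f_0\|_2\ge\eps$ has posterior probability at most $1/10$, stop and output $f_0$. Otherwise some sign-valued $g$ has $\E(\int g(f_V-f_0))^2\ge1/(10D)$. By Pinsker's inequality, randomized response for $g$ from a new user then gives information at least $\alpha^2/(180D)$ about $V$. The total information is at most $H$, so we use at most $180DH/\alpha^2$ users in expectation. After truncating at ten times this number, the error is at most $3\eps$ with probability at least $0.8$.

Deterministic protocols of this form and length make up a compact set. The minimax theorem, applied to the continuous loss $\min\{1,(\|\widehat f-f\|_2-3\eps)_+/\eps\}$, gives one mixture of them that is $4\eps$-accurate with probability at least $0.8$ for every $f$. \qed

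\section{Proofs of the bounds for interactive channels}\label{app:tools}

\subsection{Proof of Lemma~\ref{lem:compare}}

Given the past, the $\chi^2$-divergence between the two laws of $Z_t$, in either order, is at most
\begin{equation}\label{eq:chi}
2(\vartheta_t-\vartheta'_t)^\top\Gamma_t(\vartheta_t-\vartheta'_t).
\end{equation}
Let $\Lambda_t$ be the likelihood ratio of $\P_{\vartheta'}$ to $\P_\vartheta$ up to step $t$, and let $W_t$ be the partial sum of $W$. By \eqref{eq:chi}, $\Lambda_t^2e^{-2W_t}$ is a $\P_\vartheta$-supermartingale. If $W\le1$, the final ratio thus has second moment at most $e^2$, and Cauchy--Schwarz gives (i).

For (ii), let $\vartheta''_t=\vartheta'_t$ while $W_t\le\delta$, and $\vartheta''_t=\vartheta_t$ afterwards. This is a signal because $W_t$ depends only on $Z_{<t}$. The chain rule and \eqref{eq:chi} give $D_{\rm kl}(\P_{\vartheta''}\|\P_\vartheta)\le2\delta$, so $\tv{\P_{\vartheta''}-\P_\vartheta}\le\sqrt\delta$. The measures $\P_{\vartheta''}$ and $\P_{\vartheta'}$ agree on $\{W\le\delta\}$. Their distance is therefore at most $\P_{\vartheta''}(W>\delta)\le\P_\vartheta(W>\delta)+\sqrt\delta$. \qed

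\subsection{Proof of Lemma~\ref{lem:linear}}

Let $\P_0=M_1$ and $u_{i,t}=\int\pi_{i,t}\chi$. By \eqref{eq:product} and Bessel's inequality, $|u_{i,t}|\le\sqrt3\,\alpha$. With $i=i_t$, put $\tilde a_t=\rho(u_{i,t}-u_{i,t-1})$. These are $\P_0$-martingale differences of norm at most $4\rho$. Let $\tilde\Gamma_t$ be their conditional covariances. By \eqref{eq:product}, the conditional density of $Z_t$ under $M_{f_\theta}$ is
\[
\frac{1+\rho\ip{\theta}{u_{i,t}}}{1+\rho\ip{\theta}{u_{i,t-1}}}=1+\ip{\vartheta_t}{\tilde a_t},\qquad
\vartheta_t=\frac{\theta}{1+\rho\ip{\theta}{u_{i,t-1}}} .
\]
Here $|\vartheta_t-\theta|\le16\rho$, and in particular $|\vartheta_t|\le3$.

Fix a user $i$. Suppose that $X_i$ is uniform and that the other data have density $f_\theta$. Then the messages of user $i$ have the same conditional laws as under $\P_0$, so $u_{i,t}$ is a martingale started at zero. Hence $\sum_{t:i_t=i}\tr\tilde\Gamma_t$ has mean at most $3\rho^2\alpha^2$. Since $f_\theta\le3/2$, its mean under $M_{f_\theta}$ is at most $4.5\rho^2\alpha^2$. Summing over $i$ and using Markov's inequality, we find that $\sum_t\tr\tilde\Gamma_t\le T$ with $M_{f_\theta}$-probability at least $1-1/k$.

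Let $a_t=\tilde a_t$ if $\sum_{s\le t}\tr\tilde\Gamma_s\le T$, and $a_t=0$ otherwise. This is a sensing process with budget $T$, and $\tv{M_{f_\theta}-\P_\vartheta}\le1/k$. Lemma~\ref{lem:compare}(ii) with $\delta=256\rho^2T$ gives $\tv{\P_\vartheta-\P_\theta}\le32\rho\sqrt T$. Finally, $\tilde\Gamma_t$ depends only on the speaker's channel and current posterior. Both are determined by earlier rounds, so the process has $r$ rounds. \qed

\subsection{Proof of Lemma~\ref{lem:fano}}

Let $\bar\kappa_t$ and $\Sigma_t$ be the posterior mean and covariance of $\kappa$ after step $t$, let $\bar\kappa$ be the final posterior mean, and write $I=I(\kappa;Z)$. Under the mixture, $Z_t$ has conditional density $1+\ip{\bar\kappa_{t-1}}{a_t}$. The chain rule and \eqref{eq:chi} give
\[
I\le2\sum_t\E\tr(\Sigma_{t-1}\Gamma_t).
\]
By Bayes' rule, $\bar\kappa_t-\bar\kappa_{t-1}=\Sigma_{t-1}a_t/(1+\ip{\bar\kappa_{t-1}}{a_t})$. Since $\bar\kappa_0=0$ and martingale increments are orthogonal,
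\[
\E|\bar\kappa|^2\ge\tfrac23\sum_t\E\tr(\Sigma_{t-1}^2\Gamma_t).
\]
Now $\tr(\Sigma\Gamma)^2\le\tr(\Gamma)\tr(\Sigma^2\Gamma)$, so Cauchy--Schwarz yields $I\le2(\frac32T\,\E|\bar\kappa|^2)^{1/2}$. The Donsker--Varadhan inequality, with $y=\bar\kappa/\sigma^2$, bounds $|\bar\kappa|^2$ by $2\sigma^2$ times the divergence of the posterior from the prior. Thus $\E|\bar\kappa|^2\le2\sigma^2I$, and $I\le2\sqrt{3T\sigma^2I}$. \qed

\subsection{Proof of Lemma~\ref{lem:sample}}

Fix a transcript. Let $\Lambda_\kappa=\prod_t(1+\ip{\kappa}{a_t})$, and let $\bar\Lambda$ and $\widehat\Lambda$ be its means under $\nu$ and $\widehat\nu$. Put
\[
\tilde\Lambda_\kappa=\exp\Big(\sum_t\big[\ip{\kappa}{a_t}-\tfrac12\ip{\kappa}{a_t}^2\big]\Big),\qquad\zeta=32\rho\sum_t|a_t|^2 .
\]
Taylor's theorem gives $|\log\Lambda_\kappa-\log\tilde\Lambda_\kappa|\le\sum_t|\ip{\kappa}{a_t}|^3\le\zeta$. The superlevel sets of $\kappa\mapsto\tilde\Lambda_\kappa$ are quadric sets. Hence, for $c=e^s\bar\Lambda$, the means of $\min\{\tilde\Lambda_\kappa,c\}$ under $\nu$ and $\widehat\nu$ differ by at most $c\Delta$. It follows that
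\[
\widehat\Lambda\ge e^{-\zeta}\,\E_{\widehat\nu}\min\{\tilde\Lambda_\kappa,c\}\ge e^{-2\zeta}\,\E_\nu\big[\Lambda_\kappa\mathbf 1\{\Lambda_\kappa\le c\}\big]-c\Delta ,
\]
and therefore
\[
(\bar\Lambda-\widehat\Lambda)_+\le2\zeta\bar\Lambda+\E_\nu\big[\Lambda_\kappa\mathbf 1\{\Lambda_\kappa>e^s\bar\Lambda\}\big]+e^s\Delta\bar\Lambda .
\]
Integrate this against $\P_0$. The first term contributes at most $96\rho T$, because $\sum_t|a_t|^2$ has mean at most $3T/2$ under $\P_\nu$. The second is the probability that the information density $\log(\Lambda_\kappa/\bar\Lambda)$ exceeds $s$. The positive part of that density has mean at most $I+1$, so Markov's inequality completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:lift}}

Let $\omega$ collect the slots, signs and addresses, so that $\kappa$ is a function of $(x,\omega)$. For an active block $j$, let $\Gamma_t^j$ be the restriction of $\Gamma_t$ to its header. Call $j$ \emph{closed} at step $t$ if
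\[
\gamma^2\sum_{s\le t}\tr\Gamma_s^j\le\frac1{k+1},
\]
and \emph{open} otherwise. At most $(k+1)\gamma^2T$ blocks ever open. Let $\vartheta_t$ be $\kappa$ with the bodies of all closed blocks set to zero.

The tree draws $\omega$ and samples a transcript from $\P_\vartheta$. It needs the bit of $x$ stored in a block only when that block opens, and it queries the bit then. The blocks that open during a round are known at the start of the round, so the tree has $r$ rounds. It remains to compare $\P_\vartheta$ with $\P_\kappa$, on average over $\omega$.

For an address $p$, let $W_j(p)$ be the sum of the diagonal entry of $\Gamma_t$ at body coordinate $p$ of block $j$, over the steps at which $j$ is closed. Then $\sum_pW_j(p)\le T$. There are at most $U^3$ active blocks and $\gamma^2U^3\le1$. By Cauchy--Schwarz, the quantity $W$ of Lemma~\ref{lem:compare} for the pair $(\vartheta,\kappa)$ therefore satisfies
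\begin{equation}\label{eq:W}
W\le\sum_jW_j(p_j),
\end{equation}
where $p_j$ is the address of block $j$.

Fix $j$. Let $\vartheta^j$ be $\vartheta$ with the header of $j$ also set to zero at the steps where $j$ is closed. That header has squared norm $\gamma^2(k+1)$. By the definition of a closed block, Lemma~\ref{lem:compare}(i) applies to the pair $(\vartheta^j,\vartheta)$ for every $\omega$.

Under $\P_{\vartheta^j}$, the law of the messages sent before $j$ opens does not depend on $p_j$, and these messages determine the function $W_j(\cdot)$. Since $p_j$ is uniform and independent of the rest of $\omega$, Markov's inequality gives
\[
\E_\omega\,\P_{\vartheta^j}\big(W_j(p_j)>U^{-4}\big)\le U^4\,T\,2^{-k}\le U^{-83}.
\]
By Lemma~\ref{lem:compare}(i) and Jensen's inequality, the same event has average probability at most $eU^{-41}$ under $\P_\vartheta$. A union bound in \eqref{eq:W} gives $\E_\omega\P_\vartheta(W>U^{-1})\le eU^{-38}$. Lemma~\ref{lem:compare}(ii) with $\delta=U^{-1}$ now shows that $\E_\omega\tv{\P_\vartheta-\P_\kappa}\le3U^{-1/2}$. \qed

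\section{Proof of Theorem~\ref{thm:univ}}\label{app:univ}

\subsection{Choice of the vertices}

Write $\ell_c,\beta_{c,v},w_c,\kappa_c$ for the ingredients of $\theta_c$. Let $\widehat\nu_\ell$ be the empirical law of the $2^h$ guides with label $\ell$. We need two properties.
\begin{enumerate}
\item[(P1)] Distinct vertices use the same slot in at most $2R/B$ rows. In particular, $0\le\ip{w_c}{w_{c'}}\le2/B$ for $c\ne c'$.
\item[(P2)] For each $\ell$, the laws $\nu_\ell$ and $\widehat\nu_\ell$ differ by at most $\Delta=e^{-h/4}$ on every quadric set.
\end{enumerate}
Both hold with probability at least $0.99$ if the vertices are $\tau$-wise independent, where $\tau=2d^4$.

For (P1), Chernoff's bound gives failure probability at most $e^{-R/(3B)}\le e^{-5h}$ for each of at most $2^{4h}$ pairs.

For (P2), we use the following bound~\cite{BR}. For even $\tau\ge4$, the average of $M$ variables in $[0,1]$ that are $\tau$-wise independent deviates from its mean by $\Delta$ with probability at most $2(\tau/(M\Delta^2))^{\tau/2}$. Here $M\Delta^2\ge e^{h/6}\ge4\tau$, since $h\ge k^2$ and $\log d=O(k)$. The probability is thus at most $2^{1-\tau}$. Guides lie in $\{0,\pm\gamma\}^d$, and quadric sets have VC dimension at most $(d+1)^2$. By Sauer's lemma they have at most $(3^d+1)^{(d+1)^2}$ traces on this set. There are thus at most $2^{d^4}$ pairs of a trace and a label, and a union bound applies.

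In general we may draw the vertices independently. If $\mu_0$ and $\mu_1$ have sampling circuits, then a vertex is computed from its label and polynomially many fair bits. We obtain these bits by evaluating, at $c$, one random polynomial of degree less than $\tau$ over a sufficiently large binary field. This gives $\tau$-wise independence and a succinct description. From now on we fix vertices satisfying (P1) and (P2).

\paragraph{Entropy:} By (P1), the $2^{h+k}$ vertices are at mutual distance greater than $1$, which gives the lower bound in (d). By Maurey's sampling argument, every point of $K$ is within $\delta/\rho$ of an average of $\lceil2\rho^2/\delta^2\rceil$ of the points $\pm\theta_c$. Counting these averages gives the upper bound.

\subsection{Upper bounds}

Randomized response for $\chi_j$ from $n'$ users gives an unbiased estimate of the $j$th coordinate of $\theta$. It is sub-Gaussian with variance proxy $9/(n'\alpha^2\rho^2)=9\gamma^2n_0/n'$. Every estimate below uses new users.

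Write $\theta=\sum_c\lambda_c\theta_c$ with $\|\lambda\|_1\le1$. Both estimators set the guide to zero, which costs at most $1/B$ in squared error. We also use the following fact. If $y_c$ are unit vectors whose pairwise inner products are at most $2/B$ in absolute value, then
\begin{equation}\label{eq:near}
\Big|\,\big|\textstyle\sum_cb_cy_c\big|^2-|b|^2\Big|\le\frac2B\|b\|_1^2 .
\end{equation}
By (P1), this applies to the payloads $e_{\ell_c}\otimes w_c$.

\paragraph{Proof of (a):} We may assume that $q\le N$. A majority vote over $O(k)$ parallel runs reduces the error of the tree to $2^{-k}$. Choose a row $v$ uniformly at random. For each slot $\beta\in[B]$ in parallel, run the amplified tree on each of the $k$ strings, answering a query to position $j$ in two rounds:
\begin{enumerate}
\item Estimate the header of block $(v,\beta,j)$, and let $\sigma_0,\dots,\sigma_k$ be the signs of the estimates.
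\item Estimate the body coordinate with address $\sigma_0\cdot(\sigma_1,\dots,\sigma_k)$, and return $\sigma_0$ times its sign.
\end{enumerate}
Each estimate uses $CB^2kn_0$ users, so that its error is less than $\gamma/(2B)$ except with probability $2^{-k}$. There are $O(Bk^3q)$ estimates, for a total of $CB^3k^4qn_0$ users. Each slot produces one candidate label.

In a final round, estimate the payload blocks of all candidates, with variance at most $1/(B^3R)$ per coordinate. Set the other payload blocks to zero. This round needs $CB^5R^2\gamma^2n_0\le n_0$ users, and its noise contributes at most $1/B$ to the squared error.

Fix $c$ with $|\lambda_c|\ge1/B$, and define the interference in row $v$ by
\[
J_c(v)=\sum_{c'\ne c}|\lambda_{c'}|\,\mathbf 1\{\beta_{c',v}=\beta_{c,v}\}.
\]
By (P1) its mean over $v$ is at most $2/B$. Hence $J_c(v)\le|\lambda_c|/2$ except with probability $4/(B|\lambda_c|)$. On this event, every coordinate of $\theta$ in slot $(v,\beta_{c,v})$ is within $\gamma|\lambda_c|/2$ of the corresponding coordinate of $\lambda_c\kappa_c$.

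Suppose also that all estimates are accurate. Then each nonzero coordinate of $\kappa_c$ that we read in this slot has the correct sign, up to the common factor $\operatorname{sign}(\lambda_c)$. Every query there is therefore answered according to the string of $c$. The probability that some estimate is inaccurate, or that one of the $k$ amplified trees errs on that string, is at most $1/B$. So $\ell_c$ fails to be a candidate with probability at most $4/(B|\lambda_c|)+1/B$.

Call $c$ \emph{missed} if $\ell_c$ is not a candidate. Treating the cases $|\lambda_c|<1/B$ and $|\lambda_c|\ge1/B$ separately gives
\[
\E\sum_{c\text{ missed}}\lambda_c^2\le\frac1B+\sum_c\Big(\frac{4|\lambda_c|}B+\frac{\lambda_c^2}B\Big)\le\frac6B .
\]
By \eqref{eq:near}, the payload blocks that were set to zero contribute at most $8/B$ in expectation. Altogether $\E|\widehat\theta-\theta|^2\le10/B$.

\paragraph{Proof of (b):} Consider the first coordinate of block $(v,\beta,1)$, for each of the $RB$ slots. On these coordinates $\kappa_c$ equals $\gamma\sqrt R\,\tilde w_c$, where $\tilde w_c$ is $w_c$ with some signs changed. Thus \eqref{eq:near} applies to the $\tilde w_c$.

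Estimate each of these coordinates of $\theta$ with variance at most $\gamma^2/B^2$. This takes $CRB^3n_0\le CB^4hn_0$ users, and it estimates $\sum_c\lambda_c\tilde w_c$ with mean squared error at most $1/B$. The least squares fit $\widehat\lambda$ over the unit $\ell_1$-ball then satisfies $\E|\sum_c(\widehat\lambda_c-\lambda_c)\tilde w_c|^2\le4/B$. Two applications of \eqref{eq:near} show that $\sum_c\widehat\lambda_ce_{\ell_c}\otimes w_c$ estimates the payload with mean squared error at most $20/B$.

\subsection{Lower bound}

Suppose that $n\le n_0\min\{G,h\}/k^4$. We show that any $r$-round protocol is $\rho/3$-accurate with probability only $O(1/k)$ when $\theta$ is uniform on the vertices $\theta_c$. Because the prior is fixed, we may fix the seed and take the estimator to be deterministic. Let $\widehat\ell$ be the payload block in which the estimate has the largest norm. If the estimate is within $\rho/3$ of $f_{\theta_c}$, then $\widehat\ell=\ell_c$.

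Set
\[
T=\frac{\min\{G,h\}}{\gamma^2k^2}.
\]
Then $5kn\alpha^2\rho^2\le T\le U^{13}$, and $\rho\le2^{-k}\le U^{-100}$. By Lemma~\ref{lem:linear}, at a cost of $O(1/k)$ we may replace the protocol by an $r$-round sensing process with budget $T$.

\paragraph{The guides do not reveal the label:} Given the string, slots and addresses, $\kappa$ is a sum of orthogonal vectors of squared norm $\gamma^2(k+2)$ with independent uniform signs. Hence Lemma~\ref{lem:fano} applies to $\nu_\ell$ with $\sigma^2=\gamma^2(k+2)$, and it gives $I=O(h/k)$. Lemma~\ref{lem:sample} with $s=h/8$ and property (P2) then yield
\[
\tv{\P_{\widehat\nu_\ell}-\P_{\nu_\ell}}=O(1/k).
\]

By Lemma~\ref{lem:lift}, $\P_{\nu_\ell}$ is within $3U^{-1/2}$ of the output law of a fixed $r$-round tree on the input $x\sim\bigotimes_s\mu_{\ell_s}$. This tree makes at most $(k+1)\gamma^2T\le G$ queries. By opacity, changing one bit of $\ell$ changes its output law by at most $k^{-2}$, since a tree can sample the other $k-1$ strings itself. Thus there is a single law $\P_*$ such that
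\begin{equation}\label{eq:hidden}
\tv{\P_{\widehat\nu_\ell}-\P_*}=O(1/k)\qquad\text{for every }\ell .
\end{equation}

\paragraph{The payload is not found:} Let $\mathcal E_\ell$ be the sum over $t$ of the trace of $\Gamma_t$ on payload block $\ell$. Define the list
\[
\mathcal L=\{\widehat\ell\}\cup\{\ell:\mathcal E_\ell>k^{-2}\}.
\]
It is a function of the transcript and has at most $1+k^2T$ elements. By \eqref{eq:hidden},
\[
\operatorname*{avg}_c\P_{\kappa_c}(\ell_c\in\mathcal L)\le2^{-k}(1+k^2T)+O(1/k)=O(1/k).
\]
The difference $\theta_c-\kappa_c$ is a unit vector in block $\ell_c$, so $W\le\mathcal E_{\ell_c}$ for this pair of signals. Lemma~\ref{lem:compare}(ii) with $\delta=k^{-2}$ gives
\[
\P_{\theta_c}(\widehat\ell=\ell_c)\le\P_{\kappa_c}(\widehat\ell=\ell_c)+\P_{\kappa_c}(\mathcal E_{\ell_c}>k^{-2})+\frac2k\le2\,\P_{\kappa_c}(\ell_c\in\mathcal L)+\frac2k .
\]
The average success probability is therefore $O(1/k)$, which is less than $2/3$ for large $U$. This proves (c). \qed

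\section{Proofs of the applications}\label{app:apps}

\subsection{Proof of Proposition~\ref{prop:game}}

The puzzle is the transition table of a verifier that keeps only a secret linear fingerprint of the play, as in space-bounded proof systems~\cite{Condon,Shamir}. A tree can return to earlier positions, so we need soundness against state restoration~\cite{BCS}.

\paragraph{The table:} Let $P$ be the power of two in $[h^4,2h^4)$, and work in $\mathbb Z_P$. Draw a uniform vector $\zeta$ with one entry per equation. The \emph{state} of a partial play $w$ is $\ip{\zeta}{Aw}$, with unplayed bits set to zero. It can be updated from the previous state and the new move. A nonzero integer in $[-3,3]$ is not divisible by $4$, so for each complete play $w$,
\begin{equation}\label{eq:hash}
Aw\ne g\quad\Longrightarrow\quad\Pr_\zeta\big[\ip{\zeta}{Aw-g}=0\big]\le2/P .
\end{equation}

For each level $i\in\{0,\dots,L\}$, draw uniformly random functions $\operatorname{pad}_i:\mathbb Z_P\to\mathbb Z_P$ and $\operatorname{tag}_i:\mathbb Z_P^2\to\mathbb Z_P$. A triple $(\sigma,z,t)$ is \emph{valid} at level $i$ if $t=\operatorname{tag}_i(\sigma,z)$. It then \emph{names} the state $z-\operatorname{pad}_i(\sigma)$, and we call $\sigma$ its \emph{salt}. A \emph{fresh name} for a state is the valid triple that names it with an independent uniform salt.

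A draw from $\mu_b$ consists of the following cells, each written with $O(\lambda+\log h)$ bits.
\begin{itemize}
\item A start cell contains a fresh level-$0$ name for the state $0$.
\item For $i<L$, a triple $u$ and a bit $e$, the cell $(i,u,e)$ is blank if $u$ is invalid at level $i$. Otherwise it contains a move, and a fresh level-$(i+1)$ name for the state that results from this move. The move is $e$ if it is the prover's turn, and an independent uniform string otherwise.
\item The cell $(L,u)$ contains $b$ if $u$ is valid at level $L$ and names $\ip{\zeta}{g}$. Otherwise it is blank.
\end{itemize}
The length and the sampling time are as claimed. If the value is $1$, following a winning strategy reaches $b$ after reading $L+2$ cells. This proves (i).

\paragraph{An ideal table:} For (ii) and (iii), we let each query read an entire cell, and we assume that no cell is read twice. Call a triple \emph{known} at level $i$ if it was returned as a level-$i$ name in an earlier round. The ideal table answers blank at level $L$, and blank for any triple that is not known. Otherwise it returns a move as above and a uniformly random triple; the start cell also returns a uniformly random triple. The resulting view is independent of $b$ and $\zeta$. Consider three events.
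\begin{enumerate}
\item[(E1)] A returned salt equals another returned salt, or a salt in a query of the same or an earlier round.
\item[(E2)] A queried triple that is not known is valid.
\item[(E3)] A known triple is queried at level $L$, and the play $w$ that led to it has $\ip{\zeta}{Aw-g}=0$.
\end{enumerate}
Until (E1) occurs, every returned triple is reached by a unique play, so (E3) is well defined.

Sample the pads and tags of the real table only when they are first needed. A name with a new salt uses a pad and a tag that have not been examined, so it is uniformly random. Hence the real table, for either $b$, can be coupled to agree with the ideal one until one of the three events occurs. The advantage is at most the probability that one of them occurs in the ideal interaction.

Event (E1) has probability at most $2h^2/P$. For (E2), consider a queried triple $(\sigma,z,t)$ that is not known. If $(\sigma,z)$ was returned at this level with a different tag, the triple is invalid. Otherwise its true tag is independent of the ideal view. So (E2) has probability at most $h/P$.

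A level-$i$ triple cannot be returned before round $i+1$. Thus (E3) cannot occur within $L+1$ rounds, which proves (ii).

For (iii), let $\operatorname{val}(w)$ be the optimal winning probability from a partial play $w$. Prover moves do not increase it, and verifier moves preserve it in expectation. It starts at or below $2^{-sm}$. Any winning play must therefore contain a verifier move that multiplies a positive value by at least $2^m$. By Markov's inequality, each queried cell contains such a move with probability at most $2^{-m}$. So the tree reaches a winning play with probability at most $h2^{-m}$. By \eqref{eq:hash} and the independence of $\zeta$ from the view, losing plays cause (E3) with probability at most $2h/P$. Summing these bounds proves (iii). \qed

\subsection{Proof of Theorem~\ref{thm:hard} and Corollary~\ref{cor:formula}}

We use the theorem $\mathsf{IP}=\PSPACE$ in its public-coin form with perfect completeness~\cite{LFKN,Shamir}. It maps $y$, in polynomial time, to an interaction with $s=\operatorname{poly}(m)$ uniformly random verifier messages and a circuit that decides acceptance. The optimal acceptance probability is $1$ if $y\in\mathcal Y$, and at most $1/2$ otherwise.

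Run $sm$ copies in parallel and require all of them to accept. By backward induction, the optimal probability is raised to the power $sm$, and there are still $s$ verifier moves. Split the prover's messages into bits. Write the circuit with NAND gates, and let the prover append the value of each gate together with one slack bit $\sigma$ per gate. The relation $c=\operatorname{NAND}(a,b)$ holds exactly when $a+b+2c-\sigma=2$ for some bit $\sigma$. These equations, together with the equation that the output is $1$, define a game with the same value. By padding, we may assume that its dimensions depend only on $m$.

Let $B$ be the least power of two with $B\ge1024m^2$. Let $q=\operatorname{poly}(m)$ be at least $B$, and at least the query bound in Proposition~\ref{prop:game}(i) for every $h\le2^m$. Take $h=m^{C_0}$, where the constant $C_0$ is large enough that $B^3q\le h^{\eta/2}$. Apply Proposition~\ref{prop:game} and then Theorem~\ref{thm:univ}, and set
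\[
\eps=\rho/3,\qquad n^\circ=CB^3k^4q\,(\rho\gamma)^{-2}.
\]
For large $m$ we have $U\le h^{14}$ and $k=O(\log m)$. Hence the reduction runs in polynomial time and $n^\circ\le h^C$. The entropy bounds are Theorem~\ref{thm:univ}(d); in particular $h/2\le H\le45h$.

If $y\in\mathcal Y$, Theorem~\ref{thm:univ}(a) gives accuracy $9\rho/\sqrt B\le\eps/m$ with $n^\circ/\alpha^2$ users. This is part (a).

For large $m$, we have $5/h^2+h2^{-m}\le k^{-2}$. So the puzzle is always $(h,1)$-opaque, and it is $(h,\infty)$-opaque if $y\notin\mathcal Y$. In either situation Theorem~\ref{thm:univ}(c) gives the lower bound
\[
\frac{n_0h}{k^4}=\frac{h}{CB^3k^8q}\cdot\frac{n^\circ}{\alpha^2}\ge H^{1-\eta}\,\frac{n^\circ}{\alpha^2}.
\]
This proves (b) and the lower bound in (c). The upper bound in (c) follows from Theorem~\ref{thm:univ}(b), since $q\ge B$.

For Corollary~\ref{cor:formula}, apply the theorem with $\eta/2$ in place of $\eta$, and evaluate $\Phi(\F,\eps/A)$. If $y\in\mathcal Y$ and $m\ge A^2$, the value is at most $An^\circ$. If $y\notin\mathcal Y$, it is at least $c\,h^{\eta/2}n^\circ$ for some $c>0$ depending only on $A$. These ranges are disjoint for large $m$. Hence $\PSPACE\subseteq\mathsf{BPP}^{\PH}=\PH$. \qed

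\subsection{Proofs of Corollaries~\ref{cor:query} and~\ref{cor:rounds}}

For Corollary~\ref{cor:query}, take $h=N$, $B=1024$ and $G=\mathsf R(\varphi)/(C_1k^4)$, where $C_1$ is a large constant. We claim that some puzzle with $\mu_b$ supported on $\varphi^{-1}(b)$ is $(G,\infty)$-opaque. Otherwise, the minimax theorem gives a randomized tree with at most $G$ queries whose acceptance probability on every $1$-input exceeds that on every $0$-input by $k^{-2}$. Repeating it $O(k^4)$ times and thresholding would compute $\varphi$ with fewer than $\mathsf R(\varphi)$ queries, which is impossible. The puzzle is also $(\mathsf R(\varphi),\infty)$-solvable. Parts (a) and (c) of Theorem~\ref{thm:univ} give the result, with $\eps_N=\rho/3$ and $S_N=(\rho\gamma)^{-2}$.

For Corollary~\ref{cor:rounds}, take $B=1024$, $\eps=\rho/3$ and $h$ large. Use the game with $L=\lceil45h^\eta\rceil$ prover moves and no equations. Since $h/2\le H\le45h$, we have $r\le L=O(r)$. By Proposition~\ref{prop:game}, the puzzle is $(h,L+1)$-opaque and $(O(L\log h),L+2)$-solvable, and $k=O(\log h)$. Theorem~\ref{thm:univ} gives $n_r>n_0h/k^4$ and $n_1\le Chn_0$. It also gives a sequential protocol with $2L+5$ rounds and $Ck^5Ln_0$ users. Both claims follow for large $h$. \qed

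\end{document}
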